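\documentclass[aps,prl,amssymb,amsmath,nobibnotes,nofootinbib]{revtex4}
\usepackage{amsfonts,amsmath,hyperref,url}

\begin{document}
\title{A trans-Planckian bound on deformations of CPT from neutral kaon mixing}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The deformation of CPT associated with the $\kappa$-Poincar\'e algebra has been argued to give moving particles and antiparticles different lifetimes. We show that if this difference is a universal, kinematical time dilation, it comes with a difference of energies, which we obtain in closed form. For an energy that is smooth in the momentum, the leading splitting is $(\mathbf p^2/\kappa)\ln(\kappa/E)$, with the coefficient of the logarithm fixed by the lifetime law. Applied to neutral kaons, it shifts the phase of the CP-violation parameter $\epsilon$. The published KTeV measurement of this phase then gives $\kappa>10^{25}$~GeV at 95\% C.L. Earlier estimates for the same deformation were $4\times10^{14}$~GeV from muons at the LHC and $10^{18}$~GeV from entangled kaons. We also determine how the bound weakens when its assumptions are relaxed.
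\end{abstract}

\maketitle

In a local, Lorentz-invariant quantum field theory, CPT symmetry gives a particle and its antiparticle the same mass and the same lifetime \cite{SW}. Both equalities are well tested \cite{tables}, so they constrain any model of quantum gravity that modifies the premises of the CPT theorem. Decoherence \cite{Ellis} and the breaking of Lorentz invariance \cite{KP} are two familiar examples.

A third possibility is that relativistic symmetries are deformed at an energy $\kappa$, usually identified with the Planck mass $M_{\rm Pl}=1.22\times10^{19}$~GeV. For the $\kappa$-Poincar\'e algebra \cite{kappa} the deformation extends to the discrete symmetries \cite{AKG}. Arzano, Kowalski-Glikman and Wi\'slicki \cite{AKW} argued that particles and antiparticles then have equal masses and widths at rest but different time dilation factors. From the muon lifetime they estimated $\kappa\gtrsim4\times10^{14}$~GeV at LHC energy and $2\times10^{16}$~GeV at a future collider (see also ref.~\cite{AKW2}). Bevilacqua, Kowalski-Glikman and Wi\'slicki \cite{BKW} later estimated $\kappa\gtrsim10^{18}$~GeV from entangled kaon pairs. They also noted a reach of $2\times10^{24}$~GeV for pairs with a boost of $10^3$, an experiment that has not been performed.

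The use of fast kaon beams to test $\kappa$-Poincar\'e kinematics was proposed by Amelino-Camelia and Buccella \cite{AB}. They conjectured an effective $K^0$--$\bar K^0$ mass difference $m\mathbf p^2/(\kappa E)$ and obtained a conditional limit equivalent to $\kappa\gtrsim(2\mbox{--}3)\times10^{19}$~GeV. In effective field theory, CPT-odd operators of dimension five are known to give signals in meson mixing that grow as the cube of the boost \cite{EK}. Sensitivities down to $10^{-25}$~GeV$^{-1}$ have recently been projected for their coefficients \cite{LR}, which in that framework are free parameters.

Here we derive the kaon signal from the lifetime law itself. Time dilation has been computed from deformed dispersion relations, for example in ref.~\cite{LP}. We solve the inverse problem and find all the dispersion relations that give the dilation of ref.~\cite{AKW}. The smooth ones contain a large logarithm, and existing data then put $\kappa$ about six orders of magnitude above $M_{\rm Pl}$.

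We use the classical basis of the algebra and write
\begin{equation}
p=|\mathbf p|,\qquad E=\sqrt{p^2+m^2},\qquad p_4=\sqrt{\kappa^2+m^2},\qquad s=E+p_4 .
\end{equation}
The deformed CPT operator acts on four-momenta through the antipode $S$ \cite{AKG,AKW},
\begin{equation}\label{antipode}
-S(\mathbf p)=\frac{\kappa\,\mathbf p}{s},\qquad
\tilde E\equiv-S(E)=E-\frac{p^2}{s}=\frac{m^2+Ep_4}{s}.
\end{equation}
The law to be tested states that at momentum $\mathbf p$ the dilation factor is $E/m$ for a particle and $\tilde E/m$ for an antiparticle. For a width $\Gamma$ at rest, the laboratory decay rates are then\footnote{In the decay laws displayed in ref.~\cite{AKW} the dilation factors multiply $\Gamma$ instead of dividing it. Inverting the ratio of the two rates reverses the sign of the splitting (\ref{split}) and leaves the bound (\ref{main}) unchanged.}
\begin{equation}\label{law}
\Gamma_{\rm part}=\Gamma\,\frac mE,\qquad \Gamma_{\rm apart}=\Gamma\,\frac m{\tilde E}.
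\end{equation}
At leading order their relative difference is $p^2/(\kappa E)$. The quantity $p^2/(\kappa m)$, which ref.~\cite{AKW} compares with the experimental accuracy, is the absolute change of the dilation factor and is larger by $E/m$. A direct comparison of lifetimes to one part in $10^6$ at 6.5~TeV would therefore reach only $\kappa\simeq6.5\times10^{9}$~GeV.

Our argument treats eq.~(\ref{law}) as a statement about kinematics in ordinary quantum mechanics. Precisely, we assume the following.
\begin{itemize}
\item[(i)] A particle state of mass $m$ and conserved momentum $\mathbf p$ evolves with energy $E$, and an antiparticle state with some energy $\bar H(p,m)$. The function $\bar H$ is the same for all species and contains no dimensionful constant other than $\kappa$.
\item[(ii)] CPT is undeformed at rest: $\bar H(0,m)=m$, and an unstable particle and its antiparticle have the same mass distribution.
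\item[(iii)] For $m>0$, $\bar H$ is a smooth function of $m$ and of the vector $\mathbf p$, as the maps (\ref{antipode}) are.
\end{itemize}
We take eq.~(\ref{law}) to hold for narrow states of any mass, and consider only $\kappa>10^6$~GeV.

Decay is the dephasing of the mass components of a state. The survival amplitude of an antiparticle of momentum $\mathbf p$ is \cite{decay,AKW2}
\begin{equation}
a(t)=N\int_0^\infty dm'\,\frac{\Gamma/2\pi}{(m'-m)^2+\Gamma^2/4}\;e^{-i\bar H(p,m')t},
\end{equation}
where the normalization $N$ tends to 1 as $\Gamma\to0$. Put $m'=m+\Gamma x/2$ and $t=T/\Gamma$, and let $\Gamma\to0$ at fixed $T$. The integrand is bounded by a multiple of $1/(1+x^2)$, so dominated convergence gives
\begin{equation}
e^{i\bar H(p,m)t}a(t)\;\longrightarrow\;\int_{-\infty}^{\infty}\frac{dx}{\pi(1+x^2)}\,e^{-ixT\partial_m\bar H/2}=e^{-T|\partial_m\bar H|/2}.
\end{equation}
A narrow state thus decays at the rate $\Gamma|\partial_m\bar H|$. By eq.~(\ref{law}) this derivative never vanishes, and by (ii) it equals 1 at rest. Hence the lifetime law is equivalent to
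\begin{equation}\label{ode}
\frac{\partial\bar H}{\partial m}=\frac{m}{\tilde E}.
\end{equation}
Since $\partial_mE=m/E$, the functions $\bar H$ and $E$ cannot coincide.

Eq.~(\ref{ode}) can be integrated to all orders in $1/\kappa$. With $L=\sqrt{\kappa^2+p^2}$, define
\begin{equation}\label{D}
D(p,m)=\frac{\kappa^2p^2}{L^3}\ln\frac{s+L}{s-L}-\frac{p^2(\kappa^2-p^2)}{L^2s}.
\end{equation}
The mass enters only through $s$, and
\begin{equation}
\frac{\partial D}{\partial s}=-\frac{p^2\,(s^2+\kappa^2-p^2)}{s^2\,(s^2-L^2)}.
\end{equation}
The identities $s^2+\kappa^2-p^2=2sp_4$, $s^2-L^2=2s\tilde E$ and $\partial_ms=ms/(Ep_4)$ then give
\begin{equation}
-\frac{\partial D}{\partial m}=\frac{mp^2}{sE\tilde E}=\frac m{\tilde E}-\frac mE .
\end{equation}
The general solution of eq.~(\ref{ode}) is therefore
\begin{equation}\label{general}
\bar H(p,m)=E-D(p,m)+f(p),
\end{equation}
with $f$ independent of the mass.

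The assumptions leave little freedom in $f$. For $m>0$ we have $s>L$, so $D$ is smooth in $\mathbf p$, and by (iii) so is $f$. By (i), $f/\kappa$ depends only on $p/\kappa$, and by (ii), $f(0)=0$. A smooth rotationally invariant function has no odd powers of $p$, so
\begin{equation}
f(p)=c\,\frac{p^2}{\kappa}+O(p^4/\kappa^3),
\end{equation}
where $c$ is a pure number. For $E\ll\kappa$ one has $s+L=2\kappa$ and $s-L=E$, up to relative corrections of order $E/\kappa$. The antiparticle--particle energy splitting is thus
\begin{equation}\label{split}
\delta E\equiv\bar H-E=-\frac{p^2}{\kappa}\left[\ln\frac{2\kappa}{E}-1-c+O(E/\kappa)\right].
\end{equation}

One further physical condition fixes $c$. As $m\to\infty$ at fixed $p$, both $\partial_pE$ and $\partial_pD$ vanish, and the velocity $\partial_p\bar H$ tends to $f'(p)$. If an infinitely heavy body with finite momentum is at rest, then $f\equiv0$, and $\bar H=E-D$ is the unique solution. We take $c=0$ as the reference value but keep $c$ in the formulas, since one may distrust an extrapolation to large masses. The logarithm will be about 55, so a constant of order one hardly matters.

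The splitting (\ref{split}) is a common phase for a charged particle in free flight. It becomes observable when a particle mixes with its antiparticle. As in refs.~\cite{AKW2,BKW}, we apply the kinematics to the meson as a whole. We call $\bar K^0$ the antiparticle; the opposite choice changes only a sign. From now on $m=0.4976$~GeV.

Let $W=M-i\Gamma/2$ be the usual $2\times2$ matrix generated by the weak interaction in the rest frame. We take it to be that of the Standard Model, so that $W_{11}=W_{22}$. At momentum $\mathbf p$ the evolution in laboratory time is generated by
\begin{equation}
H_{\rm lab}=E+\frac mE\,W+\delta E\,|\bar K^0\rangle\langle\bar K^0| .
\end{equation}
Experiments use the proper time $tm/E$, and so see an effective mass difference
\begin{equation}\label{dM}
\delta M=\frac Em\,\delta E=-\frac{Ep^2}{m\kappa}\left[\ln\frac{2\kappa}{E}-1-c\right].
\end{equation}
The deformation may also change $W$ by a relative amount $E/\kappa$ or $\delta M/m$. Since $|W_{ij}|/m\sim10^{-14}$, this is negligible compared with $\delta M$.

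The relation between $\delta M$ and the measured phase is standard \cite{Bloch}. We rederive it to show that it does not presuppose a small $\delta M$. In the basis $K_{1,2}=(K^0\pm\bar K^0)/\sqrt2$, the generator of proper-time evolution is, up to a multiple of the identity,
\begin{equation}
\begin{pmatrix}\lambda_1&h-\delta M/2\\-h-\delta M/2&\lambda_2\end{pmatrix},\qquad
h=-i\,{\rm Im}\,M_{12}-\tfrac12\,{\rm Im}\,\Gamma_{12}.
\end{equation}
We choose the dominant, isospin-zero $\pi\pi$ amplitude to be real. Then ${\rm Im}\,\Gamma_{12}$ arises only from direct CP violation in subdominant channels and is negligible at the present accuracy, so $h$ is imaginary. Up to terms quadratic in CP violation,
\begin{equation}
\lambda_2-\lambda_1=\Delta m+\tfrac i2\Delta\Gamma=iR\,e^{-i\phi_{SW}},\qquad R=\sqrt{\Delta m^2+\Delta\Gamma^2/4},
\end{equation}
where $\Delta m=m_L-m_S$, $\Delta\Gamma=\Gamma_S-\Gamma_L$ and $\tan\phi_{SW}=2\Delta m/\Delta\Gamma$. The condition for $K_L\propto K_2+\epsilon K_1$ to be an eigenvector is, exactly,
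\begin{equation}
\tfrac12\,\delta M\,(1-\epsilon^2)=h\,(1+\epsilon^2)-\epsilon\,(\lambda_2-\lambda_1).
\end{equation}
The observed $|\epsilon|$ is about $2\times10^{-3}$, so the terms in $\epsilon^2$ can be dropped. With $\epsilon=|\epsilon|e^{i\phi_\epsilon}$, the real part gives
\begin{equation}\label{phase}
\delta M=2R\,|\epsilon|\,\sin(\phi_\epsilon-\phi_{SW}).
\end{equation}

The KTeV experiment, using kaons with $40\ {\rm GeV}<p<160$~GeV, found \cite{KTeV}
\begin{equation}
\phi_\epsilon-\phi_{SW}=(0.40\pm0.56)^\circ .
\end{equation}
Its values $\Delta m=5.270\times10^{9}\,\hbar\,{\rm s}^{-1}$ and $\tau_S=89.62$~ps give $R=5.05\times10^{-15}$~GeV. The same experiment measured $|\epsilon|\simeq|\eta_{+-}|=2.23\times10^{-3}$ \cite{KTeVeta}. Eq.~(\ref{phase}) then yields $\delta M=(1.6\pm2.2)\times10^{-19}$~GeV, and for either sign
\begin{equation}\label{limit}
|\delta M|<6\times10^{-19}\ {\rm GeV}\qquad(95\%\ {\rm C.L.}).
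\end{equation}
This is slightly more conservative than the limit of $4.8\times10^{-19}$~GeV quoted by the collaboration.

KTeV fitted one phase to the whole sample. As is usual for momentum-dependent CPT violation \cite{Kost}, we regard the result as an average over the momentum spectrum. We do not need the weights of this average. Whenever the bracket in eq.~(\ref{dM}) exceeds 1, $\delta M$ has a fixed sign and its modulus increases with $p$ and decreases with $\kappa$. For $c\le5$ this holds at all KTeV momenta and all $\kappa>10^6$~GeV. The modulus of the average is then at least the value at $p=40$~GeV, where $Ep^2/m=1.286\times10^5$~GeV$^2$. Eq.~(\ref{limit}) becomes
\begin{equation}\label{implicit}
\kappa>2.14\times10^{23}\ {\rm GeV}\times\left[\ln\frac{\kappa}{20\ {\rm GeV}}-1-c\right].
\end{equation}
For $c=0$ the two sides are equal when the bracket is 53.7, and we obtain our main result,
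\begin{equation}\label{main}
\kappa>1.1\times10^{25}\ {\rm GeV}\simeq9\times10^5\,M_{\rm Pl}\qquad(95\%\ {\rm C.L.}).
\end{equation}
For $c=5$ the bracket is 48.6, so $\kappa>1.0\times10^{25}$~GeV for every $c\le5$. The relative difference of the $\mu^+$ and $\mu^-$ lifetimes at 6.5~TeV is then below $10^{-21}$.

One can also dispense with any assumption on the size of $c$. Write the bracket as $\ln(\Lambda/E)$, with $\Lambda=2\kappa e^{-1-c}$. The signal could cancel only if $\Lambda$ fell near the KTeV energies, which for $\kappa=M_{\rm Pl}$ requires $c\simeq39$. In the massless limit, however, eq.~(\ref{split}) gives the velocity
\begin{equation}
\partial_p\bar H=1-\frac p\kappa\left[2\ln\frac\Lambda p-1\right],
\end{equation}
which exceeds 1 for $p>\Lambda/\sqrt e$. If superluminal motion is excluded up to the 6.5~TeV considered in ref.~\cite{AKW}, then $\Lambda>10^4$~GeV. The bracket in eq.~(\ref{implicit}) then exceeds 5.5, and $\kappa>1.1\times10^{24}$~GeV. This version uses eq.~(\ref{law}) only for masses up to that of the kaon.

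The bound is also stable against a deformation of momentum conservation in the mixing. Suppose that $K^0(\mathbf p)$ converts into a $\bar K^0$ of momentum $\mathbf p\,(1+bE/\kappa)$. The antipodal momentum $-S(\mathbf p)$ corresponds to $b=-1$. The splitting changes by the velocity times the momentum shift, that is by $bp^2/\kappa$. This only replaces $c$ by $c+b$ in eq.~(\ref{dM}).

\begin{table}[h]
\caption{Lower limits on $\kappa$ at 95\% C.L., from eq.~(\ref{limit}) evaluated at $p=40$~GeV. The first three rows satisfy eq.~(\ref{law}) and assumptions (i)--(iii). The last three are the alternatives discussed in the text.}
\begin{ruledtabular}
\begin{tabular}{lcc}
Case & $|\delta E|$ & $\kappa$ [GeV]\\ \hline
Infinitely heavy bodies at rest ($c=0$) & eq.~(\ref{split}) & $1.1\times10^{25}$\\
Any $c\le5$ & eq.~(\ref{split}) & $1.0\times10^{25}$\\
Any $c$ with no superluminal motion up to 6.5 TeV & eq.~(\ref{split}) & $1.1\times10^{24}$\\ \hline
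(a) Antipodal energy & $p^2/\kappa$ & $2.1\times10^{23}$\\
(b) Dilated rest-frame phase & $m^2p^2/(\kappa E^2)$ & $3.3\times10^{19}$\\
(c) Non-smooth solution, undeformed at $m=0$ & $(p^2/\kappa)\ln(E/p)$ & $1.6\times10^{19}$
\end{tabular}
\end{ruledtabular}
\end{table}

Table I also lists three prescriptions outside our assumptions. In (a), the $\bar K^0$ that mixes with $K^0(\mathbf p)$ is simply given the energy $-S(E)$, the antiparticle energy used in refs.~\cite{AKW2,BKW}. This splitting is independent of $m$ at first order and does not solve eq.~(\ref{ode}), which explains why it produced no correction to the Breit--Wigner width in ref.~\cite{AKW2}. In (b), the dilated time is inserted directly in the phase of the rest-frame wave function, so that $\delta E=m^2/\tilde E-m^2/E$. This reproduces the mass difference conjectured in ref.~\cite{AB}. In (c), assumption (iii) is dropped and $f(p)=D(p,0)$ is chosen, which removes the whole term growing as $p^2$ and leaves $\delta E\simeq m^2/(2\kappa)$ at high momentum. The price is a term $p^2\ln p$ in the energy of a slow antiparticle, whose inverse inertial mass then diverges at rest. All three limits exceed the Planck mass, but (b) and (c) are only comparable to the estimate of ref.~\cite{AB}. Smoothness is thus essential for eq.~(\ref{main}).

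Some experimental effects could in principle bias the result. KTeV measures $\phi_\epsilon$ behind a regenerator, inside which $\delta M$ also acts. The relative change of the regeneration amplitude is at most of order $\delta M/R$, which is smaller than the signal $\delta M/(2R|\epsilon|)$ by a factor of order $|\epsilon|$. Eq.~(\ref{law}) also singles out a frame, which we have taken to be the laboratory. Using the frame of the cosmic microwave background changes $\delta M$ by a few parts in $10^3$. Finally, no reaction threshold enters the argument. Astrophysical threshold limits on the dispersion of other species can be numerically stronger \cite{Liberati}, but they assume ordinary addition of momenta, which $\kappa$-Poincar\'e kinematics modifies.

Two theoretical limitations remain. The first is that the deformation may act on quarks rather than on mesons, and for this case we have only an estimate. In the parton model an antiquark with momentum fraction $x$ contributes approximately $x^2\delta E$. The $K^0$--$\bar K^0$ splitting is then reduced by the difference of the valence moments $\langle x^2\rangle$ of the strange and light quarks in the kaon. It vanishes in the limit of flavour symmetry, in agreement with ref.~\cite{LR}. Lattice QCD gives about 0.04 for this difference \cite{lattice}, which would lower eq.~(\ref{main}) to roughly $4\times10^{23}$~GeV.

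The second is that our result constrains the lifetime asymmetry (\ref{law}), and not every realization of $\kappa$-Poincar\'e symmetry. The antipode maps the mass shell to itself, so it might merely relabel antiparticle states, with mixing taking place at equal physical momenta. There would then be no splitting and no bound, but also no lifetime difference in a monoenergetic beam. The CPT-invariant field theory of ref.~\cite{restore} may be of this kind. If instead the two lifetimes differ at equal momentum, through a kinematics of the type considered here, the kaon data exclude a deformation at the Planck scale.

\begin{thebibliography}{99}
\bibitem{SW} R.~F.~Streater and A.~S.~Wightman, {\it PCT, Spin and Statistics, and All That} (Princeton University Press, 2000).
\bibitem{tables} V.~A.~Kosteleck\'y and N.~Russell, Rev. Mod. Phys. {\bf 83}, 11 (2011).
\bibitem{Ellis} J.~Ellis, J.~S.~Hagelin, D.~V.~Nanopoulos and M.~Srednicki, Nucl. Phys. B {\bf 241}, 381 (1984).
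\bibitem{KP} V.~A.~Kosteleck\'y and R.~Potting, Phys. Rev. D {\bf 51}, 3923 (1995).
\bibitem{kappa} J.~Lukierski, H.~Ruegg, A.~Nowicki and V.~N.~Tolstoi, Phys. Lett. B {\bf 264}, 331 (1991); S.~Majid and H.~Ruegg, Phys. Lett. B {\bf 334}, 348 (1994).
\bibitem{AKG} M.~Arzano and J.~Kowalski-Glikman, Phys. Lett. B {\bf 760}, 69 (2016), arXiv:1605.01181.
\bibitem{AKW} M.~Arzano, J.~Kowalski-Glikman and W.~Wi\'slicki, Phys. Lett. B {\bf 794}, 41 (2019), arXiv:1904.06754.
\bibitem{AKW2} M.~Arzano, J.~Kowalski-Glikman and W.~Wi\'slicki, ``Planck-scale deformation of CPT and particle lifetimes,'' arXiv:2009.03135.
\bibitem{BKW} A.~Bevilacqua, J.~Kowalski-Glikman and W.~Wi\'slicki, ``Deformation-induced CPT violation in entangled pairs of neutral kaons,'' arXiv:2404.03600.
\bibitem{AB} G.~Amelino-Camelia and F.~Buccella, ``Testing $\kappa$-Poincar\'e with neutral kaons,'' arXiv:hep-ph/0001305.
\bibitem{EK} B.~R.~Edwards and V.~A.~Kosteleck\'y, ``Searching for CPT violation with neutral-meson oscillations,'' arXiv:1907.05206.
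\bibitem{LR} R.~Lehnert and \'A.~Roberts, ``Quark-level CPT violation in neutral-meson systems,'' arXiv:2611.11033.
\bibitem{LP} I.~P.~Lobo and C.~Pfeifer, ``Reaching the Planck scale with muon lifetime measurements,'' arXiv:2011.10069.
\bibitem{decay} L.~A.~Khalfin, Sov. Phys. JETP {\bf 6}, 1053 (1958); F.~Giacosa, ``Decay law and time dilatation,'' arXiv:1512.00232.
\bibitem{Bloch} P.~Bloch, ``CPT invariance tests in neutral kaon decay,'' in Particle Data Group, Eur. Phys. J. C {\bf 15}, 1 (2000).
\bibitem{KTeV} E.~Abouzaid {\it et al.} (KTeV Collaboration), Phys. Rev. D {\bf 83}, 092001 (2011), arXiv:1011.0127.
\bibitem{KTeVeta} T.~Alexopoulos {\it et al.} (KTeV Collaboration), Phys. Rev. D {\bf 70}, 092006 (2004).
\bibitem{Kost} V.~A.~Kosteleck\'y, Phys. Rev. D {\bf 61}, 016002 (1999), arXiv:hep-ph/9909554.
\bibitem{Liberati} S.~Liberati, Class. Quantum Grav. {\bf 30}, 133001 (2013).
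\bibitem{lattice} C.~Alexandrou {\it et al.} (ETM Collaboration), ``The Mellin moments $\langle x\rangle$ and $\langle x^2\rangle$ for the pion and kaon from lattice QCD,'' arXiv:2010.03495.
\bibitem{restore} ``Asymmetry in momentum space: restoring CPT invariance of $\kappa$-field theory,'' arXiv:2507.16187.
\end{thebibliography}

\end{document}
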